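\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathfrak M}
\newcommand{\He}{\mathfrak P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uqgh}{U_q(\widehat\g)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CH}{\operatorname{CH}}

\title{\bf Dorey's Rule for Arbitrarily Many Particles\\ and for Kirillov--Reshetikhin Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

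\begin{abstract}
Let $\uqgh$ be a simply-laced quantum affine algebra. We determine the invariant functionals on a tensor product of any number of fundamental representations, taken in any order. They form the dual of the Chow group of an explicit variety, and a non-zero one exists if and only if the zero object of the derived category of a Dynkin quiver is an iterated extension of the corresponding indecomposables. When the rapidities wind at most once around the Coxeter plane, the condition is that a sum of vectors from the Coxeter orbits of the fundamental weights vanishes. We also classify the triples of Kirillov--Reshetikhin modules whose tensor product has an invariant functional. The proofs are uniform in $\g$.
\end{abstract}

\section{Introduction}
\subsection{Background}
Let $\g$ be a simply-laced simple Lie algebra, with Dynkin nodes $I$ and fundamental weights $(\lambda_i)_{i\in I}$, and let $w$ be a Coxeter element, of order $h$. The particles of the affine Toda field theory of $\g$ are labelled by $I$. \emph{Dorey's rule} \cite{D} says that particles $i_1,i_2,i_3$ have a three-point coupling exactly when
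\begin{equation}\label{dorey}
w^{n_1}\lambda_{i_1}+w^{n_2}\lambda_{i_2}+w^{n_3}\lambda_{i_3}=0
\end{equation}
for some integers $n_1,n_2,n_3$. The fusing angles are read off by projecting to the \emph{Coxeter plane}, on which $w$ acts as a rotation through $2\pi/h$.

The same rule governs the fundamental representations $V_{i,a}$ of the quantum affine algebra $\uqgh$. Chari and Pressley \cite{CP} showed, for the classical series, that it decides when a product of three of them maps onto the trivial module $\C$. Young and Zegers then gave a uniform result about $q$-characters, which accounts for the angles too.

\begin{theorem}[\cite{YZ}]\label{YZthm}
The monomial $1$ occurs in $\chi_q(V_{i_1,a_1}\otimes V_{i_2,a_2}\otimes V_{i_3,a_3})$ if and only if there are $a\in\C^\times$ and a solution of \eqref{dorey} such that $a_r=aq^{h\theta_r/\pi}$, where $\theta_r\in(-\pi,\pi]$ is the angle from a fixed direction to the projection of $w^{n_r}\lambda_{i_r}$.
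\end{theorem}

They asked whether the rule is also sufficient for the existence of an invariant, and whether it extends to Kirillov--Reshetikhin (KR) modules. Products of three fundamental modules are by now well understood. Oh and Scrimshaw \cite{OS1} treated the exceptional types, and Fujita \cite{Fu} identified the pole orders of the $R$-matrices with dimensions of extension groups in the derived category of a Dynkin quiver. For KR modules, Oh and Scrimshaw \cite{OS2} have constructed ``higher Dorey'' homomorphisms in the classical series, type by type.

Less is known about longer products, whose structure depends strongly on the order of the factors. Brito and Chari \cite{BC} determined the homomorphisms between standard modules in type $A$, with applications to some other orderings. Fujita and Hernandez \cite{FH} obtained certain submodules and quotients of arbitrarily ordered products from Jantzen filtrations. For $\g=\mathfrak{sl}_2$, Grigorev and Mukhin \cite{GM} studied Stroppel's question of the dimension of the space of invariants. They characterized its non-vanishing by arc configurations, and gave upper and lower bounds which are not sharp in general.

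\subsection{Motivations and Outline}
Our aim is to remove the restriction to three factors, and separately the restriction to fundamental modules, and in both cases to find the invariants themselves.

In section \ref{prelim} we recall what we need about $q$-characters and quivers. In section \ref{poly} we prove our main result (theorem \ref{main}). For any ordered product of fundamental modules it gives a necessary and sufficient condition for an invariant functional to exist, and it identifies the space of such functionals. Dorey's triangle is replaced by a polygon, which must lift from the weight lattice to the derived category. If the projected polygon is convex the lift always exists, and we obtain the literal $n$-point form of theorem \ref{YZthm} (corollary \ref{convex}). We also find the homomorphisms between any two products of fundamental modules (corollary \ref{homs}). This extends the existence criteria of \cite{BC,GM} to all simply-laced types and all orderings.

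In section \ref{KR} we classify the three-point couplings of KR modules (theorem \ref{KRthm}). Apart from those which split one string of rapidities into two, they occur exactly when the three lengths are equal and Dorey's rule holds. To our knowledge the completeness of this list is new, as is the general existence statement in type $E$. Section \ref{outlook} describes what remains open, and shows that the criterion of corollary \ref{homs} fails outside the simply-laced types.

Throughout, $q\in\C^\times$ is not a root of unity.

\section{Quantum Affine Algebras and Quivers}\label{prelim}
\subsection{Coxeter orbits and the derived category}
Choose a two-colouring $I=I_\bullet\sqcup I_\circ$ and take $w=\prod_{i\in I_\circ}s_i\prod_{i\in I_\bullet}s_i$. Write $j\sim i$ for adjacent nodes, and define $\bar\imath$ by $\lambda_{\bar\imath}=-w_0\lambda_i$. A node $(i,p)\in I\times\Z$ is \emph{black} if $i\in I_\bullet$ and $p$ is even, or $i\in I_\circ$ and $p$ is odd. Otherwise it is \emph{white}. The letters $x,y$ denote black nodes and $c$ denotes a white node. The \emph{row} of $u=(i,p)$ is $p(u)=p$, and $u+s$ means $(i,p+s)$. For $x=(i,p)$ put
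\[
x^*=(\bar\imath,p+h),\qquad {}^*x=(\bar\imath,p-h),\qquad \lambda(x)=w^{\lceil p/2\rceil}\lambda_i .
\]
We use the following standard facts; see \cite[\S3]{YZ}.
\begin{enumerate}
\item[(C1)] For $c=(i,p)$ we have $\lambda(c-1)+\lambda(c+1)=\sum_{j\sim i}\lambda(j,p)$. Also $\lambda(x^*)=-\lambda(x)$.
\item[(C2)] The $\lambda(x)$, for $x$ in two consecutive rows, form a basis of the weight lattice $P$.
\item[(C3)] The projection of $\lambda(x)$ to the Coxeter plane is non-zero and makes the angle $\pi p(x)/h$ with a fixed direction.
\end{enumerate}

Let $\D$ be the bounded derived category of complex representations of a Dynkin quiver of type $\g$. By Happel's theorem \cite{Ha}, its indecomposables $X_x$ are labelled by the black nodes, and the morphisms between them are generated by arrows $X_{(i,p)}\to X_{(j,p+1)}$, $j\sim i$, subject to the mesh relations. One has
\begin{equation}\label{serre}
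X_x[1]=X_{x^*},\qquad \Hom(X_x,X_y[1])\cong\Hom(X_y,X_{x-2})^*.
\end{equation}
In particular $\Hom(X_x,X_y[1])=0$ if $p(x)\le p(y)$. For each $t$, the $X_x$ with $t\le p(x)<t+h$ are the indecomposables of a heart of $\D$, equivalent to the category of representations of a Dynkin quiver. By (C1) and (C2), $[X_x]\mapsto\lambda(x)$ defines an isomorphism of groups $K_0(\D)\cong P$.

For classes of objects $\mathcal X,\mathcal Y$, let $\mathcal X*\mathcal Y$ consist of those $E$ which fit in an exact triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$, $Y\in\mathcal Y$. This operation is associative.

By a \emph{$\Lambda$-module} we mean a contravariant linear functor $N$ from $\D$ to vector spaces, of finite total dimension on the indecomposables. We index its components by white nodes, $N_c=N(X_{c+1})$, and write $\dim N=(\dim N_c)_c$. Its structure maps lower the row. Let $S_c$ be the simple module at $c$. The projective cover of $S_{x-1}$ is $\Hom(-,X_x)$, and the injective hull of $S_{x+1}$ is
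\[
I_x=\Hom(-,X_x[1]),
\]
which is supported in the rows $p(x)+1,\dots,p(x)+h-1$.

\subsection{Representations and characters}
We consider finite-dimensional $\uqgh$-modules of type 1. We write $e_{i,r},f_{i,r}$ for the Drinfel'd raising and lowering generators, and $U^0$ for the commutative algebra generated by the $k_i^{\pm1}$ and $h_{i,m}$. The action is generated by the $e_{i,r}$, $f_{i,r}$ and $k_i^{\pm1}$, and $[e_{i,r},f_{j,s}]\in U^0$. The generalized eigenspaces of $U^0$, or \emph{l-weight spaces}, are labelled by Laurent monomials in variables $Y_{i,a}$, and the $q$-character $\chi_q$ records their dimensions. It is additive on exact sequences and multiplicative on tensor products \cite{FR}. Put
\[
Y_{(i,p)}=Y_{i,q^p},\qquad A_c=Y_{c-1}Y_{c+1}\prod_{j\sim i}Y_{(j,p)}^{-1}\quad(c=(i,p)),\qquad A^{v}=\prod_cA_c^{v_c}.
\]
The $A_c$ are algebraically independent. By (C1), the homomorphism $Y_x\mapsto\lambda(x)$ from monomials to $P$ sends each $A_c$ to zero.

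We assume that all l-weights are monomials in the $Y_x^{\pm1}$ with $x$ black. As usual this loses nothing. Tensor factors whose rapidities belong to different translates of this lattice commute, and the space of invariants is the tensor product of the spaces for the separate translates.

A simple module is determined by its highest monomial $m$, or equally by its lowest monomial, and all its monomials have the form $mA^{-v}$ with $v\ge0$ \cite{FM}. The \emph{KR module} $W_k(x)$, $k\ge1$, is the simple module with highest monomial
\[
m_k(x)=Y_xY_{x+2}\cdots Y_{x+2k-2}.
\]
The fundamental modules are $V_x=W_1(x)$. For a sequence $\x=(x_1,\dots,x_n)$ put
\[
V(\x)=V_{x_1}\otimes\dots\otimes V_{x_n}.
\]
We use the coproduct of \cite{N2}, so our tensor factors appear in the opposite order to those of \cite{YZ}. If the rows of $\x$ are non-increasing then $V(\x)$ is the \emph{standard module} $\Delta(m)$, $m=\prod_rY_{x_r}$, which is generated by its highest vector. If they are non-decreasing it is the \emph{costandard module} $\nabla(m)$. The two duals of $W_k(x)$ are $W_k(x^*)$ and $W_k({}^*x)$, and
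\begin{equation}\label{dual}
\begin{aligned}
\Hom(L\otimes W_k(x^*),L')&\cong\Hom(L,L'\otimes W_k(x)),\\
\Hom(W_k(x)\otimes L,L')&\cong\Hom(L,W_k(x^*)\otimes L').
\end{aligned}
\end{equation}

We need the character formula of Hernandez and Leclerc. For the description of their generic kernels by preprojective algebras which is used here, see \cite{FuM}.

\begin{theorem}[\cite{HL2}]\label{HLthm}
Let $K=I_x\oplus I_{x+2}\oplus\dots\oplus I_{x+2k-2}$. Let $\varepsilon$ be the operator on $K$, raising rows by two, which identifies each summand with the next and kills the last. The coefficient of $m_k(x)A^{-v}$ in $\chi_q(W_k(x))$ is the Euler characteristic of the variety of $\varepsilon$-stable submodules of $K$ of dimension vector $v$.
\end{theorem}

Since the lowest monomial of $V_x$ is $Y_{x^*}^{-1}$ \cite{FM}, we have in particular
\begin{equation}\label{lowest}
Y_xA^{-\dim I_x}=Y_{x^*}^{-1}.
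\end{equation}

\subsection{Graded quiver varieties}
A \emph{framed representation} $M$ consists of vector spaces $M_u$ at all nodes $u$, black and white, of finite total dimension, together with a complex
\[
C_x(M):\qquad M_{x+1}\xrightarrow{\ \sigma_x\ }M_x\oplus\bigoplus_{j\sim i}M_{(j,p)}\xrightarrow{\ \tau_x\ }M_{x-1}
\]
for each black $x=(i,p)$. Here each map $M_{(i,p+1)}\to M_{(j,p)}$ is a component of both $\sigma_{(i,p)}$ and $\tau_{(j,p+1)}$. Thus $M$ is a representation of a quiver whose arrows lower the row by one, with relations $\tau_x\sigma_x=0$. (Any signs in these relations can be absorbed into the arrows.) The black part of $M$ is its \emph{framing}. The representations with zero framing are the $\Lambda$-modules.

Call $M$ \emph{stable} if all $\sigma_x$ are injective; equivalently, no non-zero subrepresentation has zero framing. Call it \emph{costable} if all $\tau_x$ are surjective; equivalently, it is generated by its framing. Call it \emph{bistable} if it is both. Put
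\[
m(M)=\prod_xY_x^{\dim M_x}\prod_cA_c^{-\dim M_c}.
\]
If $\sigma_x$ is injective and $\tau_x$ is surjective, the exponent of $Y_x$ in $m(M)$ is the dimension of the middle cohomology $H_x(M)$ of $C_x(M)$.

Given $\x$, fix a framing with basis $b_1,\dots,b_n$, where $b_r$ lies at the node $x_r$. Nakajima's graded quiver variety $\M(v)$ is the smooth variety of stable representations with this framing and with $\dim M_c=v_c$, modulo $\prod_cGL(M_c)$. By \cite[Theorem 14.3.2]{N1},
\begin{equation}\label{dominant}
\{\text{dominant monomials of }\chi_q(V(\x))\}=\{m(M): M\text{ bistable with this framing}\}.
\end{equation}
Call $M$ \emph{triangular} if every path of positive length between black nodes sends each $b_r$ into the span of $b_1,\dots,b_{r-1}$. Let $Z(v)\subset\M(v)$ be the closed subvariety of triangular points.

Let $\delta_c$ be the unit vector at $c$. The \emph{Hecke correspondence} $\He_c(v)\subset\M(v-\delta_c)\times\M(v)$ consists of the pairs $(M',M)$ in which $M'$ is a subrepresentation of $M$ containing the framing. It is smooth, and its projections $\pi_1,\pi_2$ are proper \cite{N1}. Clearly $M'$ is triangular if and only if $M$ is. We write $\CH$ for the total Chow group with complex coefficients, and $\pi_r^!$ for refined pull-backs \cite{Ful}.

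\begin{theorem}[\cite{N1,N2}]\label{Nthm}
There is an isomorphism $V(\x)\cong\bigoplus_v\CH(Z(v))$ with the following properties.
\begin{enumerate}[i)]
\item $\CH(Z(v))$ is the l-weight space of the monomial $Y_{x_1}\cdots Y_{x_n}A^{-v}$.
\item The only non-zero components of $f_{i,r}$ and $e_{i,r}$ go from $\CH(Z(v-\delta_c))$ to $\CH(Z(v))$ and back, for white nodes $c=(i,p)$. They have the respective forms
\[
\gamma\mapsto\pi_{2*}(\theta\cap\pi_1^!\gamma),\qquad\gamma\mapsto\pi_{1*}(\theta'\cap\pi_2^!\gamma),
\]
where $\theta,\theta'$ are invertible polynomials in Chern classes of vector bundles on $\He_c(v)$.
\end{enumerate}
\end{theorem}

In \cite{N2} this is stated for the equivariant $K$-theory of the tensor product variety, of which $\bigsqcup_vZ(v)$ is a fixed locus. The form above is its specialization by the localization and Riemann--Roch theorems, as in \cite[\S13]{N1}; see also \cite[Theorem 6.1]{FH}. The classes $\theta,\theta'$ are products of Chern characters of line bundles, Todd classes and localization factors.

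\section{Exact polygons and invariants}\label{poly}
We call $\x=(x_1,\dots,x_n)$ an \emph{exact polygon} if $0\in X_{x_1}*\dots*X_{x_n}$. This means that there are objects $E_0,\dots,E_n$ of $\D$, with $E_0=E_n=0$, and exact triangles
\[
E_{r-1}\to E_r\to X_{x_r}\to E_{r-1}[1],\qquad r=1,\dots,n.
\]
The classes $[E_r]$ are then the vertices of a closed polygon in $P$ with sides $\lambda(x_r)$. Let $Z^\circ(\x)\subset\bigsqcup_vZ(v)$ be the open set on which every complex $C_x(M)$ is short exact. Its points are the bistable triangular $M$ with $m(M)=1$. Our main result is the following.

\begin{theorem}\label{main}
For every sequence $\x=(x_1,\dots,x_n)$ of black nodes,
\begin{equation}\label{chow}
\Hom_{\uqgh}(V_{x_1}\otimes\dots\otimes V_{x_n},\C)\cong\CH(Z^\circ(\x))^*.
\end{equation}
Moreover the following are equivalent:
\begin{enumerate}[i)]
\item $\Hom_{\uqgh}(V_{x_1}\otimes\dots\otimes V_{x_n},\C)\neq0$;
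\item $Z^\circ(\x)$ is not empty;
\item $\x$ is an exact polygon.
\end{enumerate}
\end{theorem}

In particular, the dimension of the space of invariants does not depend on $q$, and is at least the number of irreducible components of $Z^\circ(\x)$.

For example, take $\g=\mathfrak{sl}_2$. Then $Z^\circ(\x)$ is the variety of strictly triangular acyclic differentials $d$ on the framing which lower the row by two. Let the rows be $(0,2,0,2,4,2)$, so that
\[
db_2=\alpha b_1,\quad db_4=\beta b_1+\gamma b_3,\quad db_6=\beta'b_1+\gamma'b_3,\quad db_5=sb_2+tb_4 .
\]
The equation $d^2=0$ reads $s\alpha+t\beta=t\gamma=0$. The acyclic locus consists of a closed piece $t=0$, isomorphic to $\C^\times\times GL_2$, and an open piece $t\neq0$, isomorphic to $(\C^\times)^3\times\C^2$. Each is an open subset of $\C^5$, so $\CH(Z^\circ)$ has the two components as a basis. There are therefore exactly two independent invariants.

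The proof of theorem \ref{main} is organized as follows. Proposition \ref{coinv} gives \eqref{chow}. It also gives i) $\Leftrightarrow$ ii), since the class of an irreducible component of a variety is never zero in its Chow group. Lemmas \ref{triangle} and \ref{glue} compare triangles in $\D$ with extensions of framed representations. They lead to proposition \ref{types}, which contains ii) $\Leftrightarrow$ iii).

The first step adapts the method by which Nakajima proved that standard modules are cyclic \cite{N1}.

\begin{proposition}\label{coinv}
A linear functional on $V(\x)$ is invariant if and only if it factors through the surjective restriction map $\rho:\bigoplus_v\CH(Z(v))\to\CH(Z^\circ(\x))$.
\end{proposition}
\begin{proof}
An invariant functional vanishes on all l-weight spaces other than that of $1$. So we may assume that $Y_{x_1}\cdots Y_{x_n}=A^{v}$ for some $v\geq0$, since otherwise there is no non-zero invariant and $Z^\circ$ is empty. This $v$ is unique, and $Z^\circ\subset Z(v)$.

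Let $(M',M)$ lie in a Hecke correspondence at $c$. Then $\tau_{c+1}$ is not surjective for $M$, and $H_{c-1}(M')$ contains $M_c/M'_c\ne0$. Hence neither $M$ nor $M'$ lies in $Z^\circ$. By theorem \ref{Nthm}, $\rho\circ e_{i,r}=\rho\circ f_{i,r}=0$ and $\rho\circ k_i=\rho$. So every functional which factors through $\rho$ is invariant.

Conversely let $\psi$ be invariant. At a point of $Z(v)$ each $\sigma_x$ is injective and each $C_x$ has Euler characteristic zero. The complement of $Z^\circ$ in $Z(v)$ is therefore the union of the closed sets
\[
D_c=\{M\in Z(v):\tau_{c+1}\text{ is not onto }M_c\},
\]
all but finitely many of which are empty. By the localization sequence for Chow groups, it suffices to show that $\psi$ kills the image of each $\CH(D_c)$. We use ascending induction on the row of $c$.

Let $B=\pi_1^{-1}(Z(v-\delta_c))\subset\He_c(v)$. The proper map $\pi_2$ sends $B$ onto $D_c$, because any hyperplane of $M_c$ containing the image of $\tau_{c+1}$ defines a subrepresentation $M'$. The map $\tau_{c-1}$ is the same for $M'$ and $M$. Let $\Omega\subset B$ and $\Omega'\subset Z(v-\delta_c)$ be the open sets where it is surjective, so that $\Omega=\pi_2^{-1}(D_c\setminus D_{c-2})$.

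Every $M'\in\M(v-\delta_c)$ has $m(M')=A_c$. Where $\tau_{c-1}$ is surjective, $H_{c-1}(M')$ is thus one-dimensional, and there is exactly one $M$ with $(M',M)\in\He_c(v)$, given by $M_c=\ker\tau_{c-1}$. So $\pi_1$ is an isomorphism over this open subset of $\M(v-\delta_c)$. Now consider
\[
\CH(Z(v-\delta_c))\to\CH(\Omega')\xrightarrow{\pi_1^*}\CH(\Omega)\xrightarrow{\theta\cap}\CH(\Omega)\xrightarrow{\pi_{2*}}\CH(D_c\setminus D_{c-2}),
\]
where $\theta$ is the class belonging to $f_{i,0}$, $c=(i,p)$. The first map is restriction to an open set and the middle two are bijective. The last is push-forward along a proper surjection, which is onto with our coefficients. Hence the composite is surjective.

It follows that every class in $\CH(D_c)$ is the sum of some $\pi_{2*}(\theta\cap\pi_1^!\gamma)$ and a class supported on $D_c\cap D_{c-2}$. On the first term $\psi$ takes the value $\psi(f_{i,0}\gamma)=0$. It kills the second by induction.
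\end{proof}

For an object $E=\bigoplus_xX_x^{\oplus u_x}$ of $\D$ put $m_E=\prod_xY_x^{u_x}$. The \emph{type} of a bistable representation $M$ is the object $E$ with $m_E=m(M)$. This labelling of strata by objects of $\D$, and its compatibility with extensions, come from Keller and Scherotzke \cite{KS}, following \cite{HL1,LP}. We prove directly the form that we need.

\begin{lemma}\label{triangle}
Let $E'\to E\to E''\xrightarrow{\varphi}E'[1]$ be an exact triangle, and let the $\Lambda$-module $N$ be the image of $\Hom(-,\varphi)$. Then $m_E=m_{E'}m_{E''}A^{-\dim N}$.
\end{lemma}
\begin{proof}
Write $m\mapsto{}^*m$ for the substitution $Y_x\mapsto Y_{{}^*x}$, and let $N'$ be the image of $\Hom(-,\varphi[-1])$. Then $A^{\dim N'}={}^*(A^{\dim N})$. The long exact sequence gives
\[
\dim N+\dim N'=\dim\Hom(-,E')-\dim\Hom(-,E)+\dim\Hom(-,E'').
\]
By \eqref{lowest}, $A^{\dim\Hom(-,F)}=m_F\cdot{}^*m_F$ for every object $F$. So the monomial $m=m_{E'}m_{E''}m_E^{-1}A^{-\dim N}$ satisfies $m\cdot{}^*m=1$. If $m\ne1$, its factors of largest row could not be cancelled by ${}^*m$. Hence $m=1$.
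\end{proof}

\begin{lemma}\label{glue}
Let $M',M''$ be bistable of types $E',E''$, and let $N$ be a $\Lambda$-module. There is a bistable $M$ with a filtration $M'\subset M_1\subset M$ such that $M_1/M'\cong N$ and $M/M_1\cong M''$ if and only if $N$ is isomorphic to the image of $\Hom(-,\varphi)$ for some $\varphi:E''\to E'[1]$.
\end{lemma}
\begin{proof}
For framed representations $R,R'$ consider the usual complex of a quiver with relations,
\[
\mathcal K(R,R'):\quad\bigoplus_u\Hom(R_u,R'_u)\to\bigoplus_{u\to u'}\Hom(R_u,R'_{u'})\to\bigoplus_x\Hom(R_{x+1},R'_{x-1}).
\]
It is exact in each argument. Its cohomology groups are $\Hom(R,R')$, $\Ext^1(R,R')$ and a third group, which we call $H^2(R,R')$. Up to signs, $\mathcal K(S_{x+1},R)$ is $C_x(R)$ and $\mathcal K(R,S_{x-1})$ is its dual. The last term of $\mathcal K$ vanishes if either argument is a simple representation at a black node. By induction on length, therefore, $H^2(-,M')=0$ because $M'$ is costable, and $H^2(M'',-)=0$ because $M''$ is stable.

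The functors $\Hom(-,M')$ and $\Hom(M'',-)$ vanish on $\Lambda$-modules. So $\Ext^1(-,M')$ and $\Ext^1(M'',-)$ are exact on $\Lambda$-modules. They vanish on almost all simples, and are thus represented by an injective and a projective module respectively. These are determined by the values $\Ext^1(S_{x+1},M')=H_x(M')$ and $\Ext^1(M'',S_{x-1})=H_x(M'')^*$. We obtain isomorphisms, natural in $N$,
\[
\Ext^1(N,M')\cong\Hom_\Lambda\bigl(N,\Hom(-,E'[1])\bigr),\qquad
\Ext^1(M'',N)\cong\Hom_\Lambda\bigl(\Hom(-,E''),N\bigr).
\]

Let $M$ be any representation filtered as in the statement. The extensions $M_1$ and $M/M'$ correspond to maps $\iota:N\to\Hom(-,E'[1])$ and $\kappa:\Hom(-,E'')\to N$. Every pair $(\iota,\kappa)$ arises from some $M$, since the vanishing of $H^2(M'',M')$ makes $\Ext^1(M'',M_1)\to\Ext^1(M'',N)$ surjective. As $M'$ and $M''$ are stable,
\[
\Hom(S_c,M)=\Hom(S_c,M_1)=\ker\bigl(\Hom(S_c,N)\to\Ext^1(S_c,M')\bigr)=\Hom(S_c,\ker\iota).
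\]
So $M$ is stable if and only if $\iota$ is injective. Dually, it is costable if and only if $\kappa$ is surjective. Thus a bistable $M$ exists exactly when $N$ is the image of a map $\Hom(-,E'')\to\Hom(-,E'[1])$. By Yoneda's lemma these maps are the $\Hom(-,\varphi)$.
\end{proof}

\begin{proposition}\label{types}
The types of the bistable triangular representations with framing $b_1,\dots,b_n$ are exactly the objects of $X_{x_1}*\dots*X_{x_n}$.
\end{proposition}
\begin{proof}
Let $n=1$. Stability confines the white part of $M$ to the rows greater than $p(x_1)$, and costability confines it to the smaller rows. So it is zero, and the type is $X_{x_1}$. We continue by induction on $n$.

Let $M$ be bistable and triangular, and let $M'$ be the subrepresentation generated by $b_1,\dots,b_{n-1}$. By triangularity these vectors span its framing. So $M'$ is bistable and triangular, of some type $E'\in X_{x_1}*\dots*X_{x_{n-1}}$. Let $N$ be the largest subrepresentation of $M/M'$ with zero framing. The quotient $M''=(M/M')/N$ is bistable with framing $b_n$, and so has type $X_{x_n}$. By lemma \ref{glue}, $N$ is the image of $\Hom(-,\varphi)$ for some $\varphi:X_{x_n}\to E'[1]$. Complete $\varphi$ to a triangle $E'\to E\to X_{x_n}\to E'[1]$. By lemma \ref{triangle},
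\begin{equation}\label{typeM}
m(M)=m_{E'}Y_{x_n}A^{-\dim N}=m_E ,
\end{equation}
so $M$ has type $E\in E'*X_{x_n}$.

Conversely, take such a triangle, and a bistable triangular $M'$ of type $E'$. Lemma \ref{glue} provides a bistable $M\supset M'$ satisfying \eqref{typeM}. Choose $b_n\in M_{x_n}$ outside $M'$. A path of positive length sends $b_n$ to a smaller row, where the framings of $M$ and $M'$ agree. Hence $M$ is triangular.
\end{proof}

The points of $Z^\circ(\x)$ are the bistable triangular representations of type $0$, so theorem \ref{main} is proved. We now draw three consequences. The first settles the question of theorem \ref{YZthm} for any number of factors.

\begin{corollary}\label{monomial}
The monomial $1$ occurs in $\chi_q(V(\x))$ if and only if $\x$, rearranged so that its rows are non-decreasing, is an exact polygon. This holds if and only if the product of the $V_{x_r}$ in some order has a non-zero invariant functional.
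\end{corollary}
\begin{proof}
An invariant functional, in any order, forces $1$ to occur. Conversely, when the rows are non-decreasing every representation is triangular. If $1$ occurs then $Z^\circ$ is non-empty by \eqref{dominant}, and theorem \ref{main} applies.
\end{proof}

By (C3), the hypothesis of the next corollary says that the projected vectors $\lambda(x_r)$ turn in one direction and through less than a full circle. In that case the derived category disappears from the statement.

\begin{corollary}\label{convex}
Suppose $p(x_1)\le\dots\le p(x_n)<p(x_1)+2h$. The following are equivalent:
\begin{enumerate}[i)]
\item $\Hom_{\uqgh}(V_{x_1}\otimes\dots\otimes V_{x_n},\C)\neq0$;
\item the monomial $1$ occurs in $\chi_q(V_{x_1}\otimes\dots\otimes V_{x_n})$;
\item $\lambda(x_1)+\dots+\lambda(x_n)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly i) implies ii). If ii) holds then $\prod_rY_{x_r}=A^v$, and applying $Y_x\mapsto\lambda(x)$ gives iii).

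Assume iii), and consider the heart with rows $p(x_1),\dots,p(x_1)+h-1$. For some $l$ it contains both of the sequences
\[
X_{x_1},\dots,X_{x_l}\qquad\text{and}\qquad X_{x_{l+1}}[-1],\dots,X_{x_n}[-1].
\]
By iii), these sequences of quiver representations have the same total dimension vector $d$. Let $G$ be the representation with a dense $GL_d$-orbit in the space $\mathrm{Rep}_d$.

Let $R_1,R_2,\dots$ be either sequence. We claim that $G\in R_1*R_2*\cdots$; this is the standard argument for generic extensions, cf.\ \cite{R}. Let $T\subset\mathrm{Rep}_d$ be the affine space of block upper triangular representations with diagonal blocks $R_r$. The normal space to the orbit of $\bigoplus_rR_r$ is $\bigoplus_{r,s}\Ext^1(R_r,R_s)$. By \eqref{serre} only terms with $r>s$ contribute, and the tangent space of $T$ surjects onto them. So $GL_d\times T\to\mathrm{Rep}_d$ is dominant, and $T$ meets the orbit of $G$. This proves the claim.

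Thus $G\in X_{x_1}*\dots*X_{x_l}$ and $G[1]\in X_{x_{l+1}}*\dots*X_{x_n}$. Since $0\in G*G[1]$, the polygon is exact.
\end{proof}

\begin{corollary}\label{homs}
For any sequences $\x=(x_1,\dots,x_n)$ and $\y=(y_1,\dots,y_l)$,
\[
\Hom_{\uqgh}(V(\x),V(\y))\cong\CH\bigl(Z^\circ(x_1,\dots,x_n,y_l^*,\dots,y_1^*)\bigr)^*.
\]
This space is non-zero if and only if $X_{x_1}*\dots*X_{x_n}$ and $X_{y_l}*\dots*X_{y_1}$ have an object in common. In particular, for dominant monomials $m,m'$, we have $\Hom(\Delta(m'),\Delta(m))\ne0$ if and only if $m'$ occurs in $\chi_q(\Delta(m))$.
\end{corollary}
\begin{proof}
The first two statements follow from \eqref{dual} and theorem \ref{main}, because $0\in E*F[1]$ exactly when $E\cong F$. Now let both sequences have non-increasing rows. By \eqref{serre}, the first class contains only $\bigoplus_rX_{x_r}$. For the sequence $(y_l,\dots,y_1)$ triangularity is automatic. So by proposition \ref{types} and \eqref{dominant}, the second class consists of all $E$ such that $m_E$ occurs in $\chi_q(V(\y))$.
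\end{proof}

\section{Coxeter orbits and Kirillov--Reshetikhin modules}\label{KR}
Consider a product $W_{k_1}(x_1)\otimes W_{k_2}(x_2)\otimes W_{k_3}(x_3)$. By \eqref{dual}, its space of invariant functionals is unchanged by the \emph{rotation}
\[
\bigl((x_1,k_1),(x_2,k_2),(x_3,k_3)\bigr)\mapsto\bigl((x_2,k_2),(x_3,k_3),(x_1+2h,k_1)\bigr).
\]

\begin{theorem}\label{KRthm}
Let $k_1,k_2,k_3\geq1$. The space
\[
\Hom_{\uqgh}\bigl(W_{k_1}(x_1)\otimes W_{k_2}(x_2)\otimes W_{k_3}(x_3),\C\bigr)
\]
is one-dimensional in the following two cases, and zero otherwise:
\begin{enumerate}[i)]
\item $k_1=k_2=k_3$, and Dorey's rule holds in the form
\[
\lambda(x_1)+\lambda(x_2)+\lambda(x_3)=0,\qquad p(x_1)<p(x_2)<p(x_3)<p(x_1)+2h;
\]
\item up to rotations, $k_2=k_1+k_3$, $x_1={}^*x_2$ and $x_3=x_2^*+2k_1$.
\end{enumerate}
\end{theorem}

Case ii) is a rotated form of the familiar surjection $W_l(x+2k)\otimes W_k(x)\to W_{k+l}(x)$. As an example of case i), take the $E_6$ fusing $w^{-2}\lambda_{\bar{\mathbf l}}+\lambda_{\mathbf L}+w^5\lambda_{\mathbf h}=0$, in the labelling of \cite{YZ}. It gives an invariant on $W_k(\bar{\mathbf l},-5)\otimes W_k(\mathbf L,0)\otimes W_k(\mathbf h,10)$ for every $k$.

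The proof singles out one monomial in each $q$-character. Lemma \ref{muKR} computes it for KR modules, and lemma \ref{muinj} shows that it determines a simple module. Proposition \ref{head} then reduces the theorem to one equation between monomials, which we solve. This monomial plays the role of a $g$-vector, and proposition \ref{head} is a counterpart of the additivity of $g$-vectors found by Kashiwara and Kim \cite{KK}.

Fix an integer $t$. Choose a total order on the free abelian group of monomials $A^{-v}$, compatible with multiplication, which refines the lexicographic comparison of the pairs
\[
\Bigl(\ \sum_{p(c)<t}v_c\ ,\ -\sum_{p(c)\ge t}v_c\ \Bigr).
\]
Two monomials whose ratio lies in this group are then comparable. If $L$ is a tensor product of simple modules, any two of its monomials are comparable, and we let $\mu_t(L)$ be the greatest. It is lowered as far as possible in the rows before $t$, and subject to that as little as possible in the remaining rows. Clearly $\mu_t(L\otimes L')=\mu_t(L)\mu_t(L')$.

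Let $I_x^{<t}$ be the part of $I_x$ in the rows before $t$, which is a submodule. Put $\eta_t(x)=Y_xA^{-\dim I_x^{<t}}$, and let $\zeta$ be the substitution $Y_y\mapsto Y_{y+2}$. Row-by-row lowering of this kind is also used in \cite{YZ}.

\begin{lemma}\label{muKR}
We have $\mu_t(W_k(x))=\prod_{s=0}^{k-1}\zeta^s(\eta_t(x))$. Moreover:
\begin{enumerate}[i)]
\item if $p(x)\geq t$ then $\eta_t(x)=Y_x$;
\item if $p(x)\leq t-h$ then $\eta_t(x)=Y_{x^*}^{-1}$;
\item if $t-h-1\le p(x)\le t$ then $\eta_t(x)$ is the unique monomial in the rows $t-1,t$ whose image in $P$ is $\lambda(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use theorem \ref{HLthm}. The $\varepsilon$-stable submodules of $K$ which maximize $\sum_{p(c)<t}v_c$ are those containing all of $K$ in the rows before $t$. Among them there is a smallest, namely $\bigoplus_{s=0}^{k-1}\varepsilon^sI_x^{<t}$. It is the only $\varepsilon$-stable submodule with its dimension vector. So its monomial occurs, and is the greatest.

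Statements i) and ii) follow from the support of $I_x$ and \eqref{lowest}. In general $\eta_t(x)$ agrees with $Y_x$ in the rows $\ge t+1$, and with $Y_{x^*}^{-1}$ in the rows $\le t-2$. In case iii) it is therefore supported in the rows $t-1,t$. Its image is $\lambda(x)$ by (C1), and uniqueness is (C2).
\end{proof}

\begin{lemma}\label{muinj}
If $L$ is simple then $\mu_t(L)$ has multiplicity one in $\chi_q(L)$, and it determines $L$ up to isomorphism.
\end{lemma}
\begin{proof}
Let $L,L'$ be simple with $\mu_t(L)=\mu_t(L')=\mu$, and work in $\End(L\oplus L')$. We first recall a standard decomposition; cf.\ \cite{MY}. By the relation $[h_{j,m},e_{i,r}]=\frac1m[ma_{ij}]_q\,e_{i,r+m}$, where $(a_{ij})$ is the Cartan matrix, the shift $r\mapsto r+1$ is a well-defined invertible operator on the span of the $e_{i,r}$. Its generalized eigenspace with eigenvalue $q^p$ multiplies l-weights by $A_{(i,p)}$. Thus $e_{i,r}=\sum_ce_{c,r}$, summed over white nodes $c=(i,p)$, where $e_{c,r}$ multiplies l-weights by $A_c$ and is a linear combination of the $e_{i,s}$. Likewise $f_{i,r}=\sum_cf_{c,r}$, with $A_c^{-1}$ in place of $A_c$. Each $[e_{c,r},f_{c',s}]$ lies in the image of $U^0$.

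Let $\mathcal B$ be the algebra generated by $U^0$ and the $e_{c,r},f_{c,r}$ with $p(c)\ge t$. Let $\ell$ be the lowest vector of $L$, with monomial $m_-$. Every monomial of $L$ is $m_-A^v$ with $v\ge0$. Let $F\subset L$ be the sum of the l-weight spaces for which $v$ is supported in the rows $\ge t$. It is a $\mathcal B$-module, and by the definition of the order it contains the l-weight space of $\mu$.

Since $L$ is simple, it is spanned by products of the $e_{c,r}$ applied to $\ell$. Also, any non-zero vector in an l-weight space is sent to a non-zero multiple of $\ell$ by some product of the $f_{c,r}$. For vectors of $F$, only nodes with $p(c)\ge t$ can appear in these products, because the $A_c$ are independent. Hence $F$ is a simple $\mathcal B$-module. Define $F'\subset L'$ in the same way.

Choose $U^0$-eigenvectors $u\in F$ and $u'\in F'$ of l-weight $\mu$. If $p(c)\ge t$ then $\mu A_c>\mu$, so $e_{c,r}$ kills them. By the commutation relations, $\mathcal B\cdot(u,u')$ is spanned by products of the $f_{c,r}$ applied to $(u,u')$. Its l-weight space of weight $\mu$ is therefore one-dimensional. It projects onto both $F$ and $F'$, which proves the multiplicity statement. It is also a proper submodule of $F\oplus F'$, and so is the graph of an isomorphism $F\cong F'$. Consequently $L$ and $L'$ have the same lowest monomial.
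\end{proof}

\begin{proposition}\label{head}
Let $L,L'$ be any simple modules, and let $t=p(x)$. The space $\Hom_{\uqgh}(L\otimes W_k(x),L')$ is one-dimensional if
\[
\mu_t(L')=\mu_t(L)\,m_k(x),
\]
and zero otherwise.
\end{proposition}
\begin{proof}
By lemma \ref{muKR}, $\mu_t(W_k(x))=m_k(x)$ and $\mu_t(W_k({}^*x))=m_k(x)^{-1}$. A non-zero map $L\otimes W_k(x)\to L'$ is surjective, so $\mu_t(L')\le\mu_t(L)m_k(x)$. By \eqref{dual} it also gives an injection $L\to L'\otimes W_k({}^*x)$, so $\mu_t(L)\le\mu_t(L')m_k(x)^{-1}$. This proves that the equation is necessary.

Conversely, suppose that it holds. The module $L\otimes W_k(x)$ has some simple quotient $L''$. By the first part $\mu_t(L'')=\mu_t(L')$, and so $L''\cong L'$ by lemma \ref{muinj}. Finally, $\mu_t(L')$ has multiplicity one in $L\otimes W_k(x)$, so $L'\oplus L'$ is not a quotient.
\end{proof}

\begin{proof}[Proof of theorem \ref{KRthm}]
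Write $p_r=p(x_r)$, and call $p_2-p_1$, $p_3-p_2$ and $p_1+2h-p_3$ the \emph{gaps}. We begin with an observation.
\begin{enumerate}
\item[($\dagger$)] If $\sum_r\lambda(x_r)=0$ then, modulo $2h$, the three gaps all lie in the open interval $(0,h)$ or all lie in $(h,2h)$.
\end{enumerate}
Indeed, if two of the projected vectors were collinear then all three would be. By (C3) and $\lambda(x^*)=-\lambda(x)$, we would get a vanishing signed sum of three vectors $\lambda(y)$ from a single row. This contradicts (C2), as the sum of the coefficients is odd. So the projections are the sides of a non-degenerate triangle, and ($\dagger$) follows from (C3).

Conditions i) and ii) are invariant under rotation, so we may assume $k_2\ge k_1,k_3$. Put $t=p_2$ and $y={}^*x_3$. By \eqref{dual} and proposition \ref{head}, the space in question is one-dimensional if
\begin{equation}\label{mueq}
\mu_t(W_{k_3}(y))=\mu_t(W_{k_1}(x_1))\,m_{k_2}(x_2),
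\end{equation}
and zero otherwise. Identify the monomials in the rows $t-1,t$ with $P$, by (C2). The group of all monomials, written additively, becomes $\bigoplus_{s\in\Z}\zeta^sP$. By lemma \ref{muKR}, $\eta_t(x)=\zeta^{n(x)}\nu(x)$ for an integer $n(x)$ and a non-zero $\nu(x)\in P$. Here $n(x)=0$ exactly when $t-h-1\le p(x)\le t$, and then $\nu(x)=\lambda(x)$. If $n(x)>0$ then $\eta_t(x)=Y_x$. Equation \eqref{mueq} now reads
\begin{equation}\label{intervals}
\sum_{s\in J_1}\zeta^s\nu(x_1)+\sum_{s\in J_2}\zeta^s\lambda(x_2)-\sum_{s\in J_3}\zeta^s\nu(y)=0,
\end{equation}
where $J_1,J_2,J_3$ are the intervals of $k_1,k_2,k_3$ consecutive integers starting at $n(x_1)$, $0$, $n(y)$ respectively.

In case i) the gaps are positive with sum $2h$, so by ($\dagger$) they lie in $(0,h)$. Then $n(x_1)=n(y)=0$, and \eqref{intervals} holds. In case ii) we have $\eta_t(x_1)=Y_{x_2}^{-1}$ and $\eta_t(y)=Y_{x_2+2k_1}$, and \eqref{mueq} holds.

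Conversely, assume \eqref{intervals}. Suppose first that some integer lies in all three intervals. Then the three non-zero vectors $\nu(x_1),\lambda(x_2),-\nu(y)$ sum to zero, and so no one or two of them do. Hence $J_1=J_2=J_3$. The lengths are therefore equal, $\sum_r\lambda(x_r)=0$, and
\[
0\le p_2-p_1\le h+1,\qquad -1\le p_3-p_2\le h.
\]
The second alternative in ($\dagger$) would force the gaps to be $h+1,-1,h$, and the last of these is not allowed. So the first two gaps lie in $(0,h)$, and we are in case i).

Suppose instead that no integer lies in all three intervals. Then each point of their union lies in exactly two of them. Three intervals which meet pairwise have a common point, so two of ours are disjoint, and the third is their union. As $k_2$ is largest, $J_2=J_1\sqcup J_3$. If $n(x_1)>0$, then $\eta_t(x_1)=Y_{x_1}$ would have to cancel a factor of $m_{k_2}(x_2)$, which is impossible. So $n(x_1)=0$ and $n(y)=k_1$. The terms with $s=k_1$ give $y=x_2+2k_1$. The terms with $s=0$ give $\lambda(x_1)=\lambda({}^*x_2)$. The rows of $x_1$ and ${}^*x_2$ differ by at most $h$, so (C3) and (C2) give $x_1={}^*x_2$. This is case ii).
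\end{proof}

\section{Outlook}\label{outlook}
One would like a single rule for any number of KR modules and any simple $\g$. We have not obtained one. Our results cover any number of fundamental modules, or three KR modules, with $\g$ simply laced.

The last restriction cannot simply be dropped. Corollary \ref{homs} implies a statement that makes sense in every type: $\Hom(V(\x),V(\y))\neq0$ if and only if there is a dominant monomial $m$ with
\[
\Hom(V(\x),\nabla(m))\ne0\qquad\text{and}\qquad\Hom(\Delta(m),V(\y))\ne0 .
\]
This is false for $\g=\mathfrak{sp}_4$. By the $T$-system (see \cite{HL2}), there is a costandard product $V(\x)$ of two five-dimensional fundamental modules with a simple submodule of dimension $14$, whose quotient is a KR module $L$ of dimension $11$. Let $m$ be the highest monomial of $L$. Then $\Delta(m)$ is a product of two four-dimensional fundamental modules, and is a non-split extension of $L$ by a five-dimensional simple module. Take $V(\y)=\Delta(m)$. Both displayed spaces are non-zero, the first because $L$ is the socle of $\nabla(m)$. But $\Hom(V(\x),V(\y))=0$, since the socle of $V(\y)$ is not a composition factor of $V(\x)$. Here two fundamental modules fuse to a KR module of length two. This suggests that the non-simply-laced problem and the problem for four or more KR modules should be treated together.

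Finally, \eqref{chow} gives a geometric answer to the question of Stroppel studied in \cite{GM}, in every simply-laced type. We do not know a combinatorial basis of $\CH(Z^\circ(\x))$, even for $\mathfrak{sl}_2$.

\end{document}
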